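# The Hartman–Grobman theorem for the Navier–Stokes equations in critical spaces, and the failure of Lipschitz linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Lu and Shi proved that the unforced Navier–Stokes semiflow on $\mathbb T^3$ is topologically conjugate near zero to the heat semigroup in $H^s$ for $s>7/2$. They asked whether the conjugacy can be $C^1$. We prove the conjugacy on $\mathbb T^d$ for all $d\ge2$ and $s\ge d/2-1$, including the critical exponent, and on bounded domains with no-slip boundary conditions. These results follow from an abstract theorem that needs no spectral gap and no cancellation in the nonlinearity. We also answer their question negatively: on the torus, no conjugacy is Lipschitz near zero.

## 1. Introduction

A *local conjugacy* from a semiflow $S_t$ on a Hilbert space $X$ to a semigroup $e^{-tA}$ is a norm homeomorphism $H:U\to V$, between open positively invariant neighborhoods of $0$, such that
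$$H(0)=0,\qquad H(S_tu)=e^{-tA}H(u)\quad(t\ge0). \tag{1}$$
We study this notion for
$$\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0. \tag{NS}$$

### Known results

Parabolic semiflows are not invertible, so the classical Hartman–Grobman theorem does not apply. Lu [11] and Bates–Lu [2] obtained conjugacies for one-dimensional equations by using large spectral gaps. Foias and Saut [4] constructed an injective normalizing map for (NS), with values in a product of eigenspaces carrying the product topology.

The best previous result for (NS) is due to Liu, Lu and Shi [10]: a local conjugacy exists on $\mathbb T^3$ in $H^s$ for $s>7/2$. Their proof uses Fourier analysis and the skew symmetry of transport. They explain that their methods for planar semilinear equations and for reaction–diffusion equations on tori do not cover (NS), and they leave open whether the conjugacy can be $C^1$. Smooth finite-dimensional contractions are always $C^1$ linearizable (Hartman [8]), while an abstract counterexample exists in Hilbert space (Rodrigues and Solà-Morales [13]).

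### New results

**Theorem 1.** *Let $A$ be $\nu$ times the Stokes operator and let $X=D(A^{s/2})$. The semiflow of (NS) in $X$ is locally conjugate to $e^{-tA}$ in each of the following cases:*

- *(a) on $\mathbb T^d$, $d\ge2$, for zero-mean velocities and every $s\ge d/2-1$;*
- *(b) on any bounded open subset of $\mathbb R^d$, $d=2,3$, with no-slip conditions and $s=d/2-1$;*
- *(c) on any smooth bounded domain in $\mathbb R^d$, $d\ge 2$, with no-slip conditions and $d/2-1\le s<3/2$.*

On $\mathbb T^3$ this replaces $s>7/2$ by $s\ge1/2$. In two dimensions it covers the energy space. The exponent $d/2-1$ is scaling critical, and on $\mathbb R^3$ the equation is ill-posed for $0<s<1/2$ [12].

**Theorem 2.** *In case (a), no local conjugacy is Lipschitz on a neighborhood of $0$. In particular, none is $C^1$.*

We do not decide whether a Hölder conjugacy exists. Theorem 1 is a consequence of the following result.

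**Theorem 3.** *Let $A$ be a positive self-adjoint operator with compact inverse on an infinite-dimensional real Hilbert space $(X,|\cdot|)$. Let*
$$B:D(A^{1/4})\times D(A^{1/4})\to D(A^{-1/2}) \tag{2}$$
*be bounded and bilinear, and let $S_t$ be the small-data semiflow of $u'+Au=B(u,u)$.*

*Then a closed ball $K$ about $0$ admits a homeomorphism $H:K\to K$, for the weak topology, that satisfies (1). It restricts to a local conjugacy $U\to V$ for the norm topology. There is an absolute constant $C_*$ with $C_*^{-1}|u|\le|H(u)|\le C_*|u|$ on $U$.*

### Method and credit

From [4] and [10] we take the idea of grouping solutions by the decay rate of their difference. From [10] we also take minimum-norm points, exit times, and the estimate of chords by pairing with an adjoint solution. We add three ingredients.

1. A maximum principle in complex time gives sharp decay rates without any structure in $B$. It replaces the Dirichlet quotient method of Agmon and Nirenberg [1] and the Fourier normal form of [10].
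2. Signed exit times give explicit coordinates, in the spirit of Kadets' best-approximation coordinates [9].
3. An explicit functional of the exit times is equivalent to the squared norm.

Theorem 2 rests on enhanced dissipation, which we obtain by comparison with pure transport as in [3]. No result of [4] or [10] is used in the proofs.

## 2. Solutions in complex time

Let $e_j$ be an orthonormal eigenbasis of $A$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and let $P_I$ denote spectral projections. Write $X^b=D(A^{b/2})$ and
$$|u|_b=|A^{b/2}u|,\qquad \|u\|=|u|_{1/2},\qquad\text{so that }\|u\|^2\le|u||u|_1 .$$
Extend $B$ and the inner product $(\cdot,\cdot)$ complex-bilinearly. After symmetrizing $B$ and rescaling $u$, we may assume that $B$ is symmetric and
$$|B(u,v)|_{-1}\le\|u\|\|v\|. \tag{3}$$

Let $K=\{|u|\le\rho\}$, where $\rho$ is a small absolute constant that is decreased finitely many times. In §§2–6, $C$ and $c$ denote positive absolute constants independent of $\rho$. The constants implied by $O(\cdot)$ as $t\to\infty$ may depend on anything.

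**Scaling.** Replacing $(A,B,t)$ by $(A/\Lambda,B/\Lambda,\Lambda t)$ preserves (3) and the norm of $X$. We may therefore normalize any chosen rate $\Lambda$ to $1$.

Put $\Sigma=\{|\arg z|\le\pi/4\}\cup\{0\}$ and $\Sigma'=\{z\ne0:|\arg z|<\pi/3\}$. On $\Sigma'$ we have $|e^{-zA}f|_{b+b'}\le C|z|^{-b'/2}|f|_b$ for $0\le b'\le2$.

We use the Fujita–Kato contraction [6], with Duhamel integrals taken along segments. It works in the space of holomorphic functions on $\Sigma'$ with norm $\sup|z|^{1/4}\|u(z)\|$, because
$$\int_0^r(r-s)^{-3/4}s^{-1/4-m}\,ds\le Cr^{-m}\qquad(0\le m\le1/2).$$
For $|u|\le2\rho$ it gives a solution $S_zu$ with $\|S_zu\|\le C|z|^{-1/4}|u|$ and $|S_zu|\le C|u|$. By the equation, this solution is holomorphic with values in $X^1$.

Since $|(B(u,u),u)|\le|u||u|_1^2$, on the real axis we have $\frac d{dt}|S_tu|^2\le-|S_tu|_1^2$. Hence
$$|S_tu|\le e^{-\lambda_1t/2}|u|,\qquad \|S_tu\|\le Ct^{-1/4}e^{-\lambda_1t/4}|u|,\qquad \int_0^\infty\|S_tu\|^4dt\le|u|^4. \tag{4}$$

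**The linear equation.** A *coefficient* is a function $a(z)=S_zu+S_zv$ with $|u|,|v|\le2\rho$. Consider
$$w'+Aw=B(a,w) \tag{L}$$
with real initial data. The difference $S_zv-S_zu$ solves (L), and so does $S_zu$ when $v=0$. The same contraction gives, on $\Sigma'$,
$$\|w(z)\|\le C|z|^{b/2-1/4}|w(0)|_b\quad(b=-\tfrac12,0,\tfrac12),\qquad |w(z)|\le C|w(0)|. \tag{5}$$
These estimates also apply from any positive initial time. The solution is holomorphic in $X^1$. If $w(0)\in X$, it is continuous at $0$ in $X$, by approximation with data in $X^{1/2}$.

Since $X\subset X^{-1/2}$ is compact, (5) shows that $S_t$ is continuous from the weak topology to the norm topology for $t>0$.

Define the nonincreasing function
$$\beta(r)=\sup\{\|a(z)\|:z\in\Sigma,\ |z|\ge r\}.$$
Every such $z$ lies in $r/4+\Sigma'$. Thus (5) with $b=1/2$, together with (4), gives
$$\beta(r)\le C(\|S_{r/4}u\|+\|S_{r/4}v\|),\qquad \beta(r)\le C\rho r^{-1/4},\qquad\int_0^\infty\beta^4\le C. \tag{6}$$

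**The adjoint equation.** Define $N(z)$ by $(Nn,w)=(n,B(a,w))$, so that $|Nn|_{-1/2}\le\|a\||n|_1$. An *adjoint solution* is a real mild solution of
$$n'=An-Nn$$
that is continuous in $X^1$ on some half-line $[t_0,\infty)$.

Such a solution extends holomorphically to $\Sigma'$. Indeed, for large $t_*$ solve
$$n(z)=e^{-(t_*-z)A}n(t_*)+\int_z^{t_*}e^{-(\zeta-z)A}N(\zeta)n(\zeta)\,d\zeta$$
on $\Sigma'\cap(t_*-\Sigma')$. This is a contraction for the norm $\sup|z/t_*|^{1/8}|t_*-z|^{1/2}|n(z)|_1$, because
$$\int_0^{l}s^{-3/4}(|z|+s)^{-3/8}(l-s)^{-1/2}ds\le C|z|^{-1/8}l^{-1/2}.$$
The extensions agree by uniqueness. Dominated convergence shows that $n$ extends continuously to $z=0$ in $X$. Taking $t_*=t+1$ gives
$$|n(t)|_1\le C(1+t^{-1/8})|n(t+1)|. \tag{7}$$
If $w'+Aw=B(a,w)+g$, then
$$\tfrac d{dt}(n,w)=(n,g). \tag{8}$$

## 3. A maximum principle

**Lemma 4.** *Let $w$ be either a solution of (L) with $w(0)\in X$ and $|w(t)|=O(e^{-t})$ (upper signs), or an adjoint solution with $|w(t)|=O(e^{t})$ (lower signs). Then*
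$$|w(t)|\le e^{\mp t+\Gamma(t)}|w(0)|,\qquad \Gamma(t)=C\int_0^\infty\omega(r)\min(1,t/r)^{7/8}dr,$$
*where $\omega=\beta+\beta^4$.*

*Proof.* In both cases $w'=\mp Aw+g$, where on $\Sigma\setminus\{0\}$
$$|(g,\bar w)|\le\beta(|z|)\,|w|^{1/2}|w|_1^{3/2}. \tag{9}$$

Fix $0<\eta<1/4$. For $z\in\Sigma$ with $x=\operatorname{Re}z>0$, follow the segment from $(1\mp\eta)x$ to $z$. By (9) and Young's inequality, the derivative of $|w|^2$ along it is at most $C_\eta\beta(x/2)^4|w|^2$. Since $x\beta(x/2)^4\le C$, we obtain
$$|w(z)|=O(e^{\mp\lambda\operatorname{Re}z})\ \text{ on }\Sigma,\qquad\lambda=1\mp\eta .$$

For a large absolute constant $C_0$, put
$$G(z)=\eta z^{7/8}+C_0\int_0^\infty\omega(r)\frac{z^{7/8}}{z^{7/8}+r^{7/8}}\,dr,\qquad f(z)=e^{\pm\lambda z-G(z)}w(z).$$
By (6), $G$ is holomorphic on $\Sigma'$ and continuous on $\Sigma$, with $G(0)=0$. The integral has nonnegative real part, so $f\to0$ at infinity in $\Sigma$. Hence the subharmonic function $|f|$ attains its maximum on $\partial\Sigma$. We claim that it does so at $0$.

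Otherwise, by reflection symmetry, a positive maximum occurs at some $z$ with $\arg z=\pi/4$. We have
$$G'(z)=\tfrac78z^{-1/8}\Big(\eta+C_0\int_0^\infty\frac{\omega(r)r^{7/8}}{(z^{7/8}+r^{7/8})^2}\,dr\Big).$$
Every contribution to $G'(z)$ has argument in $[-15\pi/32,-\pi/32]$. Therefore $J=-\operatorname{Im}G'(z)$ satisfies
$$J\ge c|G'(z)|,\qquad J>cC_0\,\omega(|z|). \tag{10}$$
The second bound comes from $|z|/2\le r\le|z|$ and the monotonicity of $\omega$.

At this point $z$, set $q=|w|_1^2/|w|^2$, $p=(g,\bar w)/|w|^2$, and
$$D=(f',\bar f)/|f|^2=\pm(\lambda-q)-G'+p .$$
Then $\partial_x\log|f|=\operatorname{Re}D$ and $\partial_y\log|f|=-\operatorname{Im}D$. At the maximum, the derivative along the ray vanishes and $\partial_y\log|f|\ge0$. Thus
$$\operatorname{Re}D=\operatorname{Im}D=J+\operatorname{Im}p\le0 .$$
It follows that $J\le|p|$ and $|\operatorname{Re}D|\le|p|$. By (10), $q\le2+C|p|$.

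On the other hand, (9) gives $|p|\le\beta q^{3/4}$. Hence $q\le C(1+\beta^4)$ and
$$J\le|p|\le C\omega(|z|),$$
with $C$ independent of $C_0$. This contradicts (10) when $C_0$ is large. So $|f(t)|\le|w(0)|$, and we let $\eta\to0$. ∎

Under the hypotheses of Lemma 4, estimates (5) and (7) give, for forward solutions $w$ and adjoint solutions $n$,
$$\|w(t)\|\le C(1+t^{-1/4})e^{-(1-\theta)t}|w(0)|,\qquad |n(t)|_1\le C(1+t^{-1/8})e^{(1+\theta)t}|n(0)|. \tag{11}$$
We can always take $\theta=1/8$, because (6) gives $\Gamma(t)\le C+C\rho t^{3/4}$. Moreover, for $0<\eta\le1$,
$$\text{if }\ \beta\le\beta_0+C\eta\ \text{ with }\ \beta_0\ge0,\ \int_0^\infty\beta_0\le C,\ \text{ then (11) holds with }\theta=C\eta^{1/4}. \tag{12}$$
Indeed, $\min(\eta,r^{-1/4})\le\eta^{1/4}r^{-3/16}$ then gives $\Gamma(t)\le C+C\eta^{1/4}t^{13/16}$.

## 4. Invariant leaves

**Lemma 5.** *If $w$ solves (L) and $0\ne w(0)\in X$, then for some eigenvalue $\lambda$, $e^{\lambda t}w(t)$ converges to a nonzero $\lambda$-eigenvector.*

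*Proof.* Let $\lambda=\sup\{\Lambda:|w(t)|=O(e^{-\Lambda t})\}\ge0$. If $\lambda=\infty$, Lemma 4 and scaling give $|w(t)|\le Ce^{-7\Lambda t/8}|w(0)|$ for every $\Lambda$. This forces $w=0$, so $\lambda$ is finite.

By (4) and (5), $|B(a,w)|_{-1}=O(e^{-(\lambda+\gamma)t})$ for some $\gamma>0$. We may assume that $(\lambda,\lambda+\gamma]$ contains no eigenvalue. Duhamel's formula then gives
$$w(t)=\sum_{\lambda_j\le\lambda}\xi_je^{-\lambda_jt}e_j+O(e^{-(\lambda+\gamma)t}).$$
By the definition of $\lambda$, we have $\xi_j=0$ for $\lambda_j<\lambda$, and not all $\xi_j$ vanish. ∎

The *index* of $w$ is the least $j$ with $\xi_j\ne0$. The zero solution has index $\infty$. For $|u|,|v|\le2\rho$ and $k\ge0$, write
$$u\sim_kv\quad\text{if }S_tv-S_tu\text{ has index}>k .$$
For $k\ge1$ this says that $e^{\lambda_kt}(S_tv-S_tu)$ converges to an element, possibly zero, of $\operatorname{span}\{e_j:j>k,\ \lambda_j=\lambda_k\}$. So $\sim_k$ is an equivalence relation, and we call its classes *$k$-leaves*. Also, $u\sim_kv$ if and only if $S_tu\sim_kS_tv$. By Lemma 5, points that are equivalent for every $k$ coincide.

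For $u\sim_{k-1}v$, set
$$\ell_k(v,u)=\lim_{t\to\infty}e^{\lambda_kt}(S_tv-S_tu,e_k).$$
This vanishes exactly when $u\sim_kv$. On a $(k-1)$-leaf we have $\ell_k(y,u)=\ell_k(y,v)+\ell_k(v,u)$.

**Lemma 6.** *For each $j$ and each coefficient $S_zu+S_zv$ there is an adjoint solution $n_j$ with $e^{-\lambda_jt}n_j(t)\to e_j$. It can be chosen so that $m_j(u,v):=n_j(0)$ is weak-to-norm continuous in $(u,v)$. The vectors $m_j(u,v)$ are linearly independent, and*
$$u\sim_kv\iff(m_j(u,v),v-u)=0\ \text{ for all }j\le k. \tag{13}$$
*If $u\sim_{k-1}v$, then $\ell_k(v,u)=(m_k(u,v),v-u)$.*

*Proof.* Put $\lambda=\lambda_j$. In $C_b([t_0,\infty);X^1)$ solve
$$f(t)=e_j+\int_t^\infty e^{(t-s)(A-\lambda)}P_{\ge\lambda}Nf\,ds-\int_{t_0}^te^{(t-s)(A-\lambda)}P_{<\lambda}Nf\,ds .$$
As maps $X^{-1/2}\to X^1$, both kernels are bounded by a multiple of $1+|t-s|^{-3/4}$, and the second decays exponentially. By (4), the equation is a contraction for some $t_0$ independent of $(u,v)$, and $f(t)\to e_j$. Set $n_j=e^{\lambda t}f$.

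Change $(u,v)$ by at most $\eta$ in $X^{-1/2}$. By (5), $a(t)$ changes by at most $C\eta t^{-1/2}$ in $X^{1/2}$. Together with the decay (4), this shows that $n_j(t_0)$ is weak-to-norm continuous.

The same change perturbs (L) by a forcing of size $C\eta t^{-3/4}|w(0)|$ in $X^{-1}$. It therefore changes $w(t)$ by at most $C\eta t^{-1/2}|w(0)|$ in $X^{1/2}$. So the operator $w(0)\mapsto w(t_0)$ varies continuously in operator norm. By (8), its adjoint sends $n_j(t_0)$ to $n_j(0)$. This proves the continuity of $m_j$.

A finite combination of the $n_j$ that vanishes at $0$ vanishes identically, by Lemma 4 and scaling. The asymptotics then give linear independence.

Finally, if $w$ has index at least $j$, then (8) gives $(n_j(0),w(0))=\lim e^{\lambda_jt}(w(t),e_j)$. Induction on $j$ proves the remaining claims. ∎

In particular, $\sim_k$ is weakly closed, and $\ell_k$ is weakly continuous where it is defined.

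**Lemma 7 (chords).** *Let $y\sim_{k-1}v$ and $w(t)=S_ty-S_tv$. Let $n=O(e^{\lambda_kt})$ be an adjoint solution for the coefficient $2S_zv$. Then*
$$\Big|\lim_{t\to\infty}(n(t),w(t))-(n(0),y-v)\Big|\le C|n(0)||y-v|^2 .$$

*Proof.* Scale $\lambda_k$ to $1$. Since $w'+Aw=B(2S_tv,w)+B(w,w)$, (8) bounds the left side by $\int_0^\infty|n|_1\|w\|^2dt$. Apply (11) with $\theta=1/8$ to $n$ and to $w$, each with its own coefficient. ∎

Let $E_k(v)=\operatorname{span}\{m_j(v,v):j\le k\}$ and $E_0(v)=\{0\}$.

**Lemma 8.** *Let $v\in K$ and $k\ge1$.*

- *(i) If $h\perp E_{k-1}(v)$, then for small real $s$ there is $y_s=v+sh+o(s)$ with $y_s\sim_{k-1}v$ and $\ell_k(y_s,v)=s\,(m_k(v,v),h)$.*
- *(ii) If $|v|<\rho$, there are $t>0$ and $y\in K$ with $S_ty\sim_kv$.*

*Proof.* The map $F(y)=\big((m_j(v,y),y-v)\big)_{j\le k}$ is continuous, and $F(v+p)=Dp+o(|p|)$ with $Dp=\big((m_j(v,v),p)\big)_{j\le k}$. Let $R$ be the inverse of $D|_{E_k(v)}$.

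For (i), the map $p\mapsto p-R\big(F(v+sh+p)-sDh\big)$ sends the ball of radius $|s|$ in $E_k(v)$ into a ball of radius $o(s)$. Apply Brouwer's theorem and Lemma 6.

For (ii), fix $0<r<\rho-|v|$ so small that $|p-RF(v+p)|\le r/2$ on the $r$-ball of $E_k(v)$. For small $t>0$, the map $p\mapsto p-RF(S_t(v+p))$ preserves this compact ball. A fixed point $p$ gives $y=v+p$. ∎

## 5. The conjugacy in the weak topology

Call $v$ *$k$-extremal* if $|v|=\rho$ and $v\in E_k(v)$. In that case write $v=\sum_{j\le k}c_j(v)m_j(v,v)$.

Let $v$ be $k$-extremal, and let $y\in K$ satisfy $y\sim_{k-1}v$. Since $|y|\le|v|$, we have $(v,y-v)\le-\frac12|y-v|^2$. Lemma 7 with $n=\sum c_j(v)n_j$ therefore gives
$$c_k(v)\,\ell_k(y,v)\le-\tfrac14|y-v|^2. \tag{14}$$
We record two facts.

**(E1)** A $k$-extremal point is the only point of $K$ on its $k$-leaf. This follows from (14).

**(E2)** If $v\in K$ is not $k$-extremal, its $k$-leaf contains a point of norm less than $\rho$. When $|v|=\rho$, apply Lemma 8(i) with $h\perp E_k(v)$ and $(h,v)<0$.

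For $u\in K$, define the *exit times*
$$\tau_k(u)=\sup\{t\ge0:u\sim_kS_tv\text{ for some }v\in K\},$$
so that $\infty=\tau_0\ge\tau_1\ge\cdots\ge0$. The set of such $t$ is an interval containing $0$, and it is closed by weak compactness. By (4) and the closedness of $\sim_k$, we have $\tau_k(u)=\infty$ exactly when $u\sim_k0$.

Suppose $\tau_k(u)<\infty$. By (E2) and Lemma 8(ii), any $v$ realizing the supremum is $k$-extremal.

Conversely, suppose $u\sim_kS_tv$ with $v$ $k$-extremal. If also $u\sim_kS_{t'}v'$ with $t'\ge t$ and $v'\in K$, then (E1) gives $S_{t'-t}v'=v$. By (4), $t'=t$ and $v'=v$. We have proved:

**(E3)** If $u\not\sim_k0$, there is exactly one pair $(t,v)$ with $t\ge0$, $v$ $k$-extremal and $u\sim_kS_tv$, and it has $t=\tau_k(u)$. If $u\sim_k0$, there is no such pair.

Call $v=v_k(u)$ the *exit point*. We have $c_k(v_k(u))=0$ if and only if $\tau_k(u)=\tau_{k-1}(u)$. Indeed, if the coefficient vanishes, then $v_k(u)$ is $(k-1)$-extremal and (E3) applies. If the times agree, then $v_k(u)=v_{k-1}(u)$ by (E1).

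Define
$$\Theta_k(u)=\operatorname{sgn}c_k(v_k(u))\,\big(e^{-\tau_k(u)}-e^{-\tau_{k-1}(u)}\big),$$
with $\Theta_k(u)=0$ if $\tau_k(u)=\infty$. By the preceding facts, $\Theta=(\Theta_k)_{k\ge1}$ satisfies
$$\sum_{j\le k}|\Theta_j(u)|=e^{-\tau_k(u)},\qquad \Theta(S_tu)=e^{-t}\Theta(u). \tag{15}$$

**Proposition 9.** *The map $\Theta$ is a homeomorphism from $K$, with the weak topology, onto the closed unit ball of $\ell^1$, with coordinatewise convergence. Moreover, $u\sim_ku'$ if and only if $\Theta_j(u)=\Theta_j(u')$ for all $j\le k$.*

*Proof.* **Continuity.** Let $u_i\rightharpoonup u$, and pass to a subsequence along which $\tau_k(u_i)\to t\in[0,\infty]$. If $t=\infty$, then $u\sim_k0$, so $\tau_k(u)=\infty$.

If $t<\infty$, we may assume $v_k(u_i)\rightharpoonup v$. The vectors $m_j$ converge in norm to a linearly independent family. So the coefficients $c_j$ converge, and $v_k(u_i)\to v$ in norm. Thus $v$ is $k$-extremal and $u\sim_kS_tv$. By (E3), $(t,v)=(\tau_k(u),v_k(u))$.

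Hence $e^{-\tau_k}$ is continuous, and $c_k\circ v_k$ is continuous where it is defined. So $|\Theta_k|$ is continuous, and the sign of $\Theta_k$ is locally constant where $\Theta_k\ne0$.

**Injectivity.** The first $k$ coordinates depend only on the $k$-leaf. Conversely, suppose they agree at $u$ and $u'$. By induction, $u\sim_{k-1}u'$, and by (15), $\tau_k(u)=\tau_k(u')$. If this time is infinite, both points lie on the $k$-leaf of $0$.

Otherwise the exit points $v,v'$ satisfy $v\sim_{k-1}v'$ and $\operatorname{sgn}c_k(v)=\operatorname{sgn}c_k(v')$. If $v\ne v'$, applying (14) in both directions shows that these signs are opposite and nonzero. Hence $v=v'$ and $u\sim_ku'$. Injectivity now follows from Lemma 5.

**Surjectivity.** The image is compact. It therefore suffices to realize every finite sequence of nonzero numbers $x_1,\dots,x_k$ with $\sum|x_j|\le1$ as the first $k$ coordinates.

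Suppose $u$ realizes $x_1,\dots,x_{k-1}$, and define $t$ by $e^{-t}=\sum_{j\le k}|x_j|$. Since $0\le t<\tau_{k-1}(u)$, there is $y$ with $|y|<\rho$ and $S_ty\sim_{k-1}u$. Let $v$ maximize $x_k\ell_k(v,y)$ on the weakly compact set $\{v\in K:v\sim_{k-1}y\}$.

By Lemma 8(i), no maximizer has norm less than $\rho$. So $v$ is $k$-extremal by (E2). Now (14) gives $c_k(v)\ell_k(v,y)>0$, while $x_k\ell_k(v,y)\ge0$. Thus $c_k(v)$ has the sign of $x_k$, and $S_tv$ realizes $x_1,\dots,x_k$.

A continuous bijection from a compact space onto a Hausdorff space is a homeomorphism. ∎

Everything above also applies when $B=0$, with the same $\rho$. Let $\Theta^0$ be the corresponding map, and define
$$H=(\Theta^0)^{-1}\circ\Theta .$$
This is a weak homeomorphism of $K$ satisfying (1). By (15), **the exit times of $H(u)$ for the linear flow equal those of $u$ for the nonlinear flow.**

## 6. The exit times determine the norm

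Fix $u\in K\setminus\{0\}$ and write $u_j=(u,e_j)$. For $\Lambda>0$, let $k(\Lambda)=\#\{j:\lambda_j\le\Lambda\}$ and
$$\sigma(\Lambda)=\Lambda\,\tau_{k(\Lambda)}(u).$$
For $L>0$, put $\psi_L(\lambda)=\min(1,\lambda/L)^{1/4}$ and
$$[u]_L^2=\sum_j\psi_L(\lambda_j)u_j^2,\qquad \mathcal E_L(u)=\int_0^\infty\psi_L(\Lambda)\,(1+\sigma)e^{-2\sigma}\,\frac{d\Lambda}\Lambda .$$
The integrand is zero where $\sigma=\infty$.

**Proposition 10.** *For all $u\in K$, $[u]_L^2\le C\mathcal E_L(u)$. If $|u|\le\rho^{10}$, then also $\mathcal E_L(u)\le C\rho^{-2}[u]_L^2$.*

The proof uses the quantities
$$\varepsilon(\Lambda)^2=\sum_j\min(\lambda_j/\Lambda,\Lambda/\lambda_j)^{1/2}u_j^2,\qquad T=\tfrac98\log\tfrac1\varepsilon,\qquad\delta=1/T .$$
Since $\varepsilon\le|u|\le\rho$, the number $T$ is large.

In the next three lemmas we fix $\Lambda$ with $k=k(\Lambda)\ge1$ and **scale it to $1$**. Put $\tau=\min(\sigma,T)$, so that $e^\tau\le\varepsilon^{-9/8}$. Choose $v\in K$ with $S_\tau v\sim_ku$. If $\sigma\le T$, this is the exit point. Write
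$$y(t)=S_tv,\qquad u(t)=S_tu,\qquad w(t)=u(t)-y(\tau+t).$$
Then $w$ solves (L) with $a(t)=u(t)+y(\tau+t)$. It is $O(e^{-\lambda_{k+1}t})$, and $\lambda_{k+1}>1$. Hence, for $I\subset(0,1]$ and $t_0\ge0$,
$$P_Iw(t_0)=-\int_0^\infty e^{tA}P_IB(a,w)(t_0+t)\,dt. \tag{16}$$

Split $u$ at the eigenvalue $1$, and apply (5) with $b=\pm1/2$ and coefficient $S_zu$. This gives the first bound below, and interpolation with (4) gives the second:
$$\|u(t)\|\le C\varepsilon(1+t^{-1/2})\quad(t>0),\qquad \|u(t)\|\le C\varepsilon^{2/3}t^{-5/12}\quad(t\le1). \tag{17}$$

By (16) and (11) with $\theta=1/8$, we have $|P_{\le3/4}w(1)|\le C\rho|w(1)|$. Since $\rho$ is small, it follows that
$$|w(1)|\le C\|w(1)\|,\qquad\|P_{\le3/4}w(1)\|\le C\rho\|w(1)\|. \tag{18}$$
Combining this with (5) and (11) gives
$$\|w(t)\|\le Ce^{-7t/8}\|w(1)\|\qquad(t\ge1). \tag{19}$$

**Lemma 11.** *Let $\varphi(t)=(1+t^{-1/4})e^{-2t/3}$. For all $t>0$,*
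$$\|y(t)\|\le C(\rho+\varepsilon^{1/4})\varphi(t)+C\varepsilon .$$

*Proof.* Let $\tau'=\tau+1$. For $0\le\mu\le2/3$, set $\chi_\mu(t)=\min(t,1/\mu)^{1/4}$ and
$$M(\mu)=\sup_{0<t\le\tau'}\chi_\mu(t)e^{\mu t}\|y(t)\| .$$
The function $M$ is continuous, and $M(0)\le C\rho$ by (4). Fix $\mu>0$ and write $M=M(\mu)$.

For the modes above $\mu$, integrate forward from $0$. For $0\le p\le1$ we have $\sup_{\lambda>\mu}\lambda^pe^{-r\lambda}\le C\chi_\mu(r)^{-4p}e^{-\mu r}$. Therefore, for $t\le\tau'$,
$$e^{\mu t}\|P_{>\mu}y(t)\|\le\frac{C\rho}{\chi_\mu(t)}+CM^2\int_0^t\frac{e^{-\mu s}\,ds}{\chi_\mu(t-s)^3\chi_\mu(s)^2}\le\frac{C(\rho+M^2)}{\chi_\mu(t)} .$$

For the remaining modes, integrate backward from $\tau'$. By (17) and (18), $\|P_{\le\mu}y(\tau')\|\le C\varepsilon+C\rho\|y(\tau')\|$. So
$$e^{\mu t}\|P_{\le\mu}y(t)\|\le Ce^{\mu\tau'}\big(\varepsilon+\rho\|y(\tau')\|\big)+M^2\mu^{3/4}\int_0^\infty\frac{e^{-\mu s}}{\chi_\mu(s)^2}\,ds .$$
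The last term is at most $CM^2\mu^{1/4}\le CM^2/\chi_\mu(t)$. Also,
$$\varepsilon\,\chi_\mu(\tau')e^{\mu\tau'}\le C\varepsilon e^{2\tau/3}\le C\varepsilon^{1/4}.$$

Combining these estimates gives
$$M\le C(\rho+\varepsilon^{1/4})+C\rho M+CM^2 .$$
By continuity in $\mu$, $M(2/3)\le C(\rho+\varepsilon^{1/4})$. This proves the lemma for $t\le\tau'$. For $t\ge\tau'$, use (17) and (19). ∎

**Lemma 12.** *For $I=[1-2\delta,1-\delta]$,*
$$|P_Iu|\le C\min(\varepsilon,e^{-\sigma})+C\varepsilon^{9/8}.$$

*Proof.* We always have $|P_Iu|\le C\varepsilon$, so we may assume $e^{-\sigma}\le\varepsilon$. Then $e^{-\tau}\le\varepsilon$, and Lemma 11 gives $\|y(t)\|\le C\varepsilon^{2/3}$ for $t\ge\tau$.

Since $\delta\tau\le1$, Duhamel's formula gives
$$|P_Iy(\tau)|\le Ce^{-\tau}+C\int_0^\tau e^{s-\tau}(\varphi(s)^2+\varepsilon^2)\,ds\le Ce^{-\tau}+C\varepsilon^2 .$$

We estimate $P_Iw(0)$ using (16). By (17), the times $t\le1$ contribute at most $C\varepsilon^{4/3}$.

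The coefficient $a(1+\cdot)$ has $\beta\le C\varepsilon^{2/3}$ by (6). Thus (12) allows $\theta=C\varepsilon^{1/6}\le\delta/2$ in (11). Also $|w(1)|\le C\varepsilon^{2/3}$ by (18). Hence the times $t\ge1$ contribute at most $C\varepsilon^{4/3}/\delta\le C\varepsilon^{9/8}$.

Finally, $u=y(\tau)+w(0)$ and $e^{-\tau}\le e^{-\sigma}+\varepsilon^{9/8}$. ∎

**Lemma 13.** *If $|u|\le\rho^{10}$, then*
$$(1+\sigma)e^{-2\sigma}\le C\rho^{-2}\Big(\varepsilon^2+T\sum_{1/2\le\lambda_j\le2}e^{-T|1-\lambda_j|}u_j^2\Big).$$

*Proof.* If $\sigma>T$, the left side is at most $(1+T)\varepsilon^{9/4}\le C\varepsilon^2$. So assume $\tau=\sigma\le T$. We use $\varepsilon\le\rho^{10}$ and $e^\tau\le\varepsilon^{-9/8}$ throughout. In particular, Lemma 11 gives $\|y\|\le C(\rho\varphi+\varepsilon)$.

Since $v$ is $k$-extremal, there is an adjoint solution $n=O(e^t)$ for the coefficient $2y$ with $n(0)=v$. By (6) and (12),
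$$|n(t)|_1\le C\rho(1+t^{-1/8})e^{(1+\delta/2)t}.$$
Let $P=P_{\le1+\delta}$, $Q=1-P$, and $R=\|e^{\tau A}Pu\|$. We show in three steps that $R\ge c\rho$.

**Step 1: a lower bound for $(n(\tau),u)$.** Since $y'+Ay=B(2y,y)-B(y,y)$, (8) gives
$$|(n(\tau),y(\tau))-\rho^2|\le\int_0^\tau|n|_1\|y\|^2\le C\rho(\rho^2+\varepsilon^2e^\tau)\le C\rho^3 .$$
Next, $(n(\tau+t),w(t))\to0$ as $t\to\infty$. By (8), (17) and (19),
$$|(n(\tau),w(0))|\le\int_0^\infty|n(\tau+t)|_1\|w(t)\|^2dt\le C\rho e^\tau\big(\varepsilon^{4/3}+\rho^2e^{-4\tau/3}\big)\le C\rho^3 .$$
The worst singularity in this integral is $t^{-1/8-5/6}$, which is integrable. Hence $(n(\tau),u)\ge\rho^2-C\rho^3$.

**Step 2: the high modes.** Let $q(t)=e^{-tA}Qu$. Then $\|q(t)\|\le C\varepsilon(1+t^{-1/2})e^{-(1+\delta)t}$ and $(n(\tau+t),q(t))\to0$. By (8),
$$|(n(\tau),Qu)|\le2\int_0^\infty|n(\tau+t)|_1\|y(\tau+t)\|\|q(t)\|\,dt\le C\rho e^\tau\varepsilon\big(\rho e^{-2\tau/3}+\varepsilon T\big)\le C\rho^3 .$$

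**Step 3: the low modes.** Let $p(t)=e^{(\tau-t)A}Pu$ for $0\le t\le\tau$. Splitting the spectrum at $1/2$ gives
$$\|p(t)\|\le e^{-t/2}(R+\varepsilon e^{\tau/2})\le e^{-t/2}(R+\rho).$$
Splitting it at $1/T$ and $1/2$ gives
$$|p(0)|^2\le C\big(|u|^2+T^{1/2}e^T\varepsilon^2+R^2\big)\le C(\rho^4+R^2).$$
Also $\int_0^\tau(1+t^{-1/8})e^{t/2}\|y\|\,dt\le C(\rho+\varepsilon e^{\tau/2})\le C\rho$. So (8) yields
$$|(n(\tau),Pu)|\le\rho|p(0)|+2\int_0^\tau|n|_1\|y\|\|p\|\le C\rho R+C\rho^3 .$$

**Conclusion.** The three steps give $R\ge c\rho$, that is,
$$e^{-2\sigma}\le C\rho^{-2}\sum_{\lambda_j\le1+\delta}\lambda_j^{1/2}e^{-2\sigma(1-\lambda_j)}u_j^2. \tag{20}$$
In particular, $e^{-\sigma}\le C\varepsilon/\rho\le C\varepsilon^{9/10}$, so $T/2\le\sigma\le T$. Each exponential in the sum is therefore at most $Ce^{-T|1-\lambda_j|}$. Multiply (20) by $1+\sigma\le2T$. The eigenvalues below $1/2$ contribute at most $C\rho^{-2}Te^{-T/2}\varepsilon^2\le C\rho^{-2}\varepsilon^2$, and the lemma follows. ∎

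*Proof of Proposition 10.* Undo the scaling. The conclusions of Lemmas 12 and 13 are trivial when $k(\Lambda)=0$. The definitions give
$$\int_0^\infty\psi_L\,\varepsilon^2\,\frac{d\Lambda}\Lambda\le C[u]_L^2,\qquad |T(\Lambda)-T(\Lambda')|\le|\log(\Lambda/\Lambda')|. \tag{21}$$

Let $I(\Lambda)=[(1-2\delta)\Lambda,(1-\delta)\Lambda]$. Since $(1+x)e^{-2x}$ is decreasing for $x\ge0$, Lemma 12 implies
$$T|P_{I(\Lambda)}u|^2\le C(1+\sigma)e^{-2\sigma}+C\rho^{1/8}\varepsilon^2. \tag{22}$$
By (21), $\lambda_j\in I(\Lambda)$ whenever $(1-\lambda_j/\Lambda)T(\lambda_j)\in[5/4,7/4]$. On this set of $\Lambda$, we have $\psi_L(\Lambda)\ge\psi_L(\lambda_j)$, and the integral of $T\,d\Lambda/\Lambda$ is at least $c$. Integrating (22) against $\psi_L\,d\Lambda/\Lambda$ gives
$$c[u]_L^2\le C\mathcal E_L(u)+C\rho^{1/8}[u]_L^2 .$$
For small $\rho$ the last term is absorbed, which proves the first claim.

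For the second claim, (21) gives
$$\int_{\lambda_j/2}^{2\lambda_j}Te^{-T|1-\lambda_j/\Lambda|}\,\frac{d\Lambda}\Lambda\le C.$$
Integrate Lemma 13 against $\psi_L\,d\Lambda/\Lambda$, and use this bound together with (21). ∎

*Proof of Theorem 3.* The functional $\mathcal E_L$ depends only on the exit times. Apply Proposition 10 to both the nonlinear and the linear flow. With $r=\rho^{10}$ and $C_*=C/\rho\ge1$, we obtain
$$[H(u)]_L\le C_*[u]_L,\qquad[H^{-1}(u)]_L\le C_*[u]_L\qquad(|u|\le r,\ L>0). \tag{23}$$

Let $u_i\to u$ in norm within the $r$-ball. Then $\sup_i[u_i]_L\to0$ as $L\to\infty$. By (23), $\sup_i|P_{\ge L}H(u_i)|\to0$. Together with weak convergence, this gives $H(u_i)\to H(u)$ in norm. The same argument applies to $H^{-1}$.

For $L\le\lambda_1$ we have $[u]_L=|u|$. Set $V=\{|h|<r/C_*\}$ and $U=H^{-1}(V)$. By (23), $U=\{|u|<r:H(u)\in V\}$, which is open. Both sets are positively invariant, by (1). The two-sided norm bound also follows from (23). ∎

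## 7. Proof of Theorem 1

Let $\mathbb P$ be the Leray projection, and let $B(u,v)=-\mathbb P(u\cdot\nabla)v$, written in divergence form when necessary. Write $\mathcal V^r=D(A^{r/2})$ for the scale based on $L^2_\sigma$. For $X=\mathcal V^s$, hypothesis (2) reads
$$B:\mathcal V^{s+1/2}\times\mathcal V^{s+1/2}\to\mathcal V^{s-1}.$$

**(a)** We use the fractional Leibniz rule and the embeddings $H^{s+1/2}\subset L^{2d}\cap H^{s,p}$, where $1/p=1/2-1/(2d)$. For $s\ge d/2-1$ they give
$$|fg|_{H^s}\le C_{s,d}|f|_{H^{s+1/2}}|g|_{H^{s+1/2}}. \tag{24}$$
This is the required estimate.

**(b)** Define $A$ by the Dirichlet form on the $H^1_0$-closure of the compactly supported smooth solenoidal fields. Its inverse is compact. By interpolation, extension by zero maps $\mathcal V^{1/2}$ into $H^{1/2}(\mathbb R^d)$. Hence $\mathcal V^{1/2}\subset L^4$ when $d=2$, and $\mathcal V^{1/2}\subset L^3$ when $d=3$.

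The trilinear form $\int(u\cdot\nabla v)\cdot w$ is bounded by $|u|_{L^4}|v|_{L^4}|\nabla w|_{L^2}$ in the first case, and by $|u|_{L^6}|\nabla v|_{L^2}|w|_{L^3}$ in the second. These are the required bounds.

**(c)** On a smooth bounded domain, $\mathcal V^r\subset H^r$ for $0\le r\le2$, and $\mathcal V^r=H^r\cap L^2_\sigma$ for $0\le r<1/2$ [7]. Estimate (24) holds by extension.

The operator $\mathbb P\operatorname{div}$ maps $L^2$ to $\mathcal V^{-1}$ and $H^1$ to $\mathcal V^0$. By interpolation, it maps $H^s$ to $\mathcal V^{s-1}$ for $0\le s\le1$. For $1<s<3/2$ the same holds, because $\mathbb P$ is bounded on $H^{s-1}$ (it is bounded on $L^2$ and on $H^1$ [5]).

Theorem 3 applies in all three cases. ∎

## 8. Proof of Theorem 2

Rescale so that $\nu=1$, and use coordinates $(x,y,x_3,\dots,x_d)$ on $(\mathbb R/2\pi\mathbb Z)^d$. Suppose that $G:U\to V$ is a local conjugacy with Lipschitz constant $M$ near $0$.

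Fix a small $\alpha>0$ such that the shear flow
$$u=(\alpha\sin y,0,\dots,0),\qquad S_tu=e^{-t}u,$$
lies in $U$ and in the interior of $K$. Choose $r_0>0$ so that the closed $r_0$-ball about $G(u)$ lies in $V$ and has preimage in $K$.

Let $\kappa$ be a large integer. In this section, constants may depend on $d,s,\alpha$, but not on $\kappa$. Choose the eigenbasis so that the last eigenvector $e_k$ with eigenvalue $\kappa^2$ is a multiple of $(0,\cos\kappa x,0,\dots,0)$. Thus $\lambda_k=\kappa^2<\lambda_{k+1}$.

**Step 1: there is $v\in K$ with $v\sim_{k-1}u$ and $|\ell_k(v,u)|\ge r_0/M$.**

Suppose $v',v''\in U\cap K$ and $v'\sim_kv''$. The Lipschitz bound at large times gives
$$e^{-tA}\big(G(v')-G(v'')\big)=O(e^{-\lambda_{k+1}t}).$$
So $G(v')-G(v'')$ is orthogonal to $e_1,\dots,e_k$. By Proposition 9, the continuous map
$$\Phi(\xi)=(\Theta_1,\dots,\Theta_k)\big(G^{-1}(G(u)+\xi)\big),\qquad\xi\in\operatorname{span}(e_1,\dots,e_k),\quad|\xi|\le r_0,$$
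is therefore injective.

By invariance of domain, the image of the open ball is a bounded open subset of $\mathbb R^k$. Its boundary lies in the image of the sphere. The line through $\Phi(0)$ in the last coordinate direction meets this boundary. Hence there is $\xi$ with $|\xi|=r_0$ such that $v=G^{-1}(G(u)+\xi)$ satisfies $v\sim_{k-1}u$.

For large $t$,
$$r_0e^{-\kappa^2t}\le|e^{-tA}\xi|\le M|S_tv-S_tu| .$$
Since $e^{\kappa^2t}(S_tv-S_tu)\to\ell_k(v,u)e_k$, the claim follows.

**Step 2: reduction to the linearized equation.**

Let $Y\subset X$ consist of the fields whose Fourier modes have the form $(\pm\kappa,m,0,\dots,0)$. The orthogonal projection onto $Y$ commutes with $A$ and with $B(2S_tu,\cdot)$. Projecting $n_k$ gives an adjoint solution $n$ for the coefficient $2S_zu$, with values in $Y$ and with $e^{-\kappa^2t}n(t)\to e_k$. By Lemma 7 and Step 1,
$$r_0/M\le|\ell_k(v,u)|\le C|n(0)|. \tag{25}$$

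Let $w$ solve the linearized equation about $S_tu$ with $w(0)=n(0)/|n(0)|\in Y$. Since $s\ge0$, we have $\kappa^s|w(0)|_{L^2}\le1$. Also $|(w,e_k)|\le\kappa^s|w|_{L^2}$. By (8),
$$|n(0)|=\lim_{t\to\infty}e^{\kappa^2t}(w(t),e_k)\le\limsup_{t\to\infty}\frac{e^{\kappa^2t}|w(t)|_{L^2}}{|w(0)|_{L^2}}. \tag{26}$$

**Step 3: enhanced dissipation.**

Write $w=\operatorname{Re}\big(e^{i\kappa x-\kappa^2t}f(t,y)\big)$. The symbol of $\mathbb P$ changes by at most $C/\kappa$ between the modes $(\kappa,m,0,\dots)$ and $(\kappa,m\pm1,0,\dots)$. Since $w$ is divergence free, the linearized equation becomes
$$f_t=f_{yy}-i\kappa\alpha e^{-t}\sin y\,f+g,\qquad|g|_{L^2}\le Ce^{-t}|f|_{L^2}.$$
Normalize $|f(0)|_{L^2}=1$. The energy identity gives
$$|f(t)|_{L^2}\le C|f(t')|_{L^2}\quad(t\ge t'),\qquad\int_0^1|f|_{H^1}^2\,dt\le C .$$

Put $h=\kappa^{-3/4}$. Choose $t_0\in(0,1/2)$ such that, with $t_1=t_0+h$,
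$$|f(t_0)|_{H^1}+|f(t_1)|_{H^1}\le C.$$
Compare $f$ with the purely transported profile
$$F(t)=e^{-i\vartheta(t)\sin y}f(t_0),\qquad\vartheta(t)=\kappa\alpha(e^{-t_0}-e^{-t}).$$
On $[t_0,t_1]$,
$$\tfrac d{dt}|f-F|_{L^2}^2\le-2|f_y|_{L^2}^2+2|f_y|_{L^2}|F_y|_{L^2}+C\le\tfrac12|F_y|_{L^2}^2+C\le C\kappa^2h^2 .$$
Hence $|f(t_1)-F(t_1)|_{L^2}\le C\kappa^{-1/8}$.

Van der Corput's lemma gives $\big|\int_0^ye^{-i\vartheta\sin y'}dy'\big|\le C\vartheta^{-1/2}$ for $0\le y\le2\pi$. Since $\vartheta(t_1)\ge c\kappa^{1/4}$, one integration by parts yields
$$\Big|\int F(t_1)\cdot\overline{f(t_1)}\,dy\Big|\le C\kappa^{-1/8}|f(t_0)|_{H^1}|f(t_1)|_{H^1}\le C\kappa^{-1/8}.$$
Together these bounds give $|f(t_1)|_{L^2}^2\le C\kappa^{-1/8}$.

By (26), $|n(0)|\le C\kappa^{-1/16}$. This contradicts (25) for large $\kappa$, and proves Theorem 2. ∎

## References

1. S. Agmon, L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967).
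2. P. W. Bates, K. Lu, *A Hartman–Grobman theorem for the Cahn–Hilliard and phase-field equations*, J. Dynam. Differential Equations 6 (1994).
3. P. Constantin, A. Kiselev, L. Ryzhik, A. Zlatoš, *Diffusion and mixing in fluid flow*, Ann. of Math. 168 (2008).
4. C. Foias, J.-C. Saut, *Linearization and normal form of the Navier–Stokes equations with potential forces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 4 (1987).
5. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977, Chapter I.
6. H. Fujita, T. Kato, *On the Navier–Stokes initial value problem I*, Arch. Rational Mech. Anal. 16 (1964).
7. H. Fujita, H. Morimoto, *On fractional powers of the Stokes operator*, Proc. Japan Acad. 46 (1970).
8. P. Hartman, *On local homeomorphisms of Euclidean spaces*, Bol. Soc. Mat. Mexicana 5 (1960), 220–241.
9. M. I. Kadets, *Proof of the topological equivalence of all separable infinite-dimensional Banach spaces*, Funct. Anal. Appl. 1 (1967).
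10. R. Liu, K. Lu, L. Shi, *A Hartman–Grobman theorem for the Navier–Stokes equation on $\mathbb T^3$*, arXiv:2610.08058 (2026).
11. K. Lu, *A Hartman–Grobman theorem for scalar reaction-diffusion equations*, J. Differential Equations 93 (1991).
12. X. Luo, *Illposedness of incompressible fluids in supercritical Sobolev spaces*, arXiv:2404.07813 (2024).
13. H. M. Rodrigues, J. Solà-Morales, *An invertible contraction that is not $C^1$-linearizable*, C. R. Math. Acad. Sci. Paris 340 (2005), 847–850.
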